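# A short proof that the commutativity equations imply the WDVV equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alkadhem and Feigin proved that a solution of the commutativity equations $F_iF_j=F_jF_i$ has an identity field and satisfies the WDVV equations, under a rank condition and a non-degeneracy condition. We deduce their theorem, including its determinantal formula, from a one-line identity. The proof also evaluates the scalar in their formula and shows that the rank condition is not needed for the identity field to exist. For an arbitrary metric, the identity field exists exactly when $F_1,\dots,F_N$ are linearly independent. Separately, we derive their identity fields for $BC_N$, $F_4$ and $G_2$ from one common calculation.

## 1. The theorem

Let $F$ be a holomorphic function on a domain in $\mathbb C^N$, $N\ge2$. Let $F_i$ be the matrix with entries $(F_i)_{jk}=F_{ijk}=\partial_i\partial_j\partial_kF$. For $u\in\mathbb C^N$ put $F_u=\sum_k u^kF_k$, and write $\varepsilon_1,\dots,\varepsilon_N$ for the standard basis. The *commutativity equations* are

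$$F_iF_j=F_jF_i\qquad(1\le i,j\le N).\tag{1}$$

An *identity field* is a vector field $e$ with $F_e=I$. Equivalently, $e$ is a unit for the product $u*v=F_uv$.

Fix an index $p$. Let $P$ be $F_p$ with row $p$ deleted, and let $P_k$ be $P$ with column $k$ deleted. Put

$$A^k=(-1)^{k+1}\det P_k,\qquad B=F_A=\sum_kA^kF_k .$$

### What was known

The main theorem of Alkadhem and Feigin [AF, Theorems 6.5 and 6.7, Proposition 6.6] is the following.

> Suppose that (1) holds and $\operatorname{rank}P=N-1$. Then $B=hI$ for a scalar function $h$. If moreover some combination $F_\eta$ is invertible, then $h\neq0$. Hence $F$ satisfies the WDVV equations $F_iB^{-1}F_j=F_jB^{-1}F_i$, and $A/h$ is the identity field.

Their proof treats the entries of $B$ separately. An identity for $3\times3$ determinants and a Laplace expansion along three rows show that the off-diagonal entries vanish [AF, 6.1–6.3]. Row operations on a further matrix show that the diagonal entries agree [AF, 6.4]. General constant metrics are then handled by a change of coordinates.

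The generic two-dimensional case also appears in [BFKPS, §6.2], again through the rank of an augmented linear system. I know of no proof for general $N$ other than that of [AF].

### What is proved here

**Theorem 1.** *Let $F$ satisfy (1), and put $h=(-1)^{p+1}\det F_p$. The following hold at every point.*

**(a)** *$B=hI$, with no further hypothesis.*

**(b)** *If $G=F_\eta$ is invertible, then $e=G^{-1}\eta$ is the unique vector with $F_e=I$, and $F_iG^{-1}F_j=F_jG^{-1}F_i$ for all $i,j$.*

**(c)** *If some $F_\eta$ is invertible and $\operatorname{rank}P=N-1$, then $h\ne0$, $e=A/h$, and $F_iB^{-1}F_j=F_jB^{-1}F_i$ for all $i,j$.*

This contains the theorem quoted above. The proof is new, as are the evaluation of $h$ and the absence of the rank condition in (a) and (b).

Section 2 is the complete proof. The other two sections are supplements. Section 3 treats arbitrary metrics, finds the exact non-degeneracy condition, and corrects two statements in [AF]. Section 4 shortens the proof of the explicit trigonometric formulas of [AF].

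The idea behind (b) is the classical argument that a finite ring without zero divisors has a unit: solve $\eta*e=\eta$ and cancel $\eta$ (see, for example, [G]). Using the adjugate in place of the inverse gives (a).

## 2. Proof of Theorem 1

Since $F_{ijk}$ is symmetric, $F_uv=F_vu$ for all $u,v$. So if a matrix $M$ commutes with every $F_v$, then

$$F_{Mu}\,v=F_vMu=MF_vu=MF_u\,v\quad\text{for all }v,\qquad\text{that is,}\qquad \boxed{F_{Mu}=MF_u.}\tag{2}$$

**(a)** The adjugate $M=\operatorname{adj}F_p$ is a polynomial in $F_p$ (Cayley–Hamilton), so by (1) it commutes with every $F_v$. Its $(k,p)$ entry is by definition $(-1)^{k+p}\det P_k$. Thus $A=(-1)^{p+1}M\varepsilon_p$, and (2) gives

$$B=F_A=(-1)^{p+1}MF_p=hI .$$

**(b)** By (1), $G^{-1}$ commutes with every $F_v$. So (2) gives $F_e=G^{-1}F_\eta=I$. If also $F_{e'}=I$, then $e'=F_ee'=F_{e'}e=e$. The last assertion holds because $F_i$, $F_j$ and $G^{-1}$ commute.

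**(c)** By (a) and (b), $A=F_eA=F_Ae=he$. The rank condition says that $A\ne0$, so $h\ne0$ and $e=A/h$. Now apply (b) with $G=B$. $\qquad\blacksquare$

The field $e$ is holomorphic: near any point where it exists, it equals $F_\eta^{-1}\eta$ for a constant vector $\eta$.

## 3. Arbitrary metrics and the exact hypothesis

Let $g$ be an invertible symmetric matrix, which may depend on the point. Consider the equations

$$F_i\,g^{-1}F_j=F_j\,g^{-1}F_i\qquad(1\le i,j\le N).\tag{3}$$

The same argument applies, with no change of coordinates.

**Theorem 2.** *Let $F$ satisfy (3). At each point the following are equivalent:*

1. *$F_e=g$ for some vector $e$;*
2. *$F_1,\dots,F_N$ are linearly independent;*
3. *some $F_\eta$ is invertible.*

*In that case $e$ is unique. For every invertible $F_\eta$ we have $e=F_\eta^{-1}g\,\eta$ and $F_iF_\eta^{-1}F_j=F_jF_\eta^{-1}F_i$.*

*Proof.* The matrices $L_u=g^{-1}F_u$ commute and satisfy $L_uv=L_vu$. Hence (2) holds with $L$ in place of $F$.

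$3\Rightarrow1$. Put $e=L_\eta^{-1}\eta=F_\eta^{-1}g\eta$. By (2), $L_e=I$, so $F_e=g$. Also $F_iF_\eta^{-1}F_j=gL_{\varepsilon_i}L_\eta^{-1}L_{\varepsilon_j}$ is symmetric in $i,j$.

$1\Rightarrow2$. If $F_w=0$, then $gw=F_ew=F_we=0$, so $w=0$. This also gives uniqueness of $e$.

$2\Rightarrow3$. Suppose that every $L_u$ is singular. For each $u$, the non-zero space $\ker L_u$ is invariant under the commuting matrices $L_v$. It therefore contains a common eigenvector $w\neq0$. Thus $L_vw=\lambda(v)w$ for all $v$, where $\lambda$ is a linear form with $\lambda(u)=0$.

Only finitely many forms $\lambda$ can occur, because $\lambda(\varepsilon_k)$ is an eigenvalue of $L_{\varepsilon_k}$. Their kernels cover $\mathbb C^N$, so one of these forms is zero. Its eigenvector $w$ satisfies $L_wv=L_vw=0$ for all $v$. Hence $F_w=0$, contradicting condition 2. $\qquad\blacksquare$

That the WDVV equations do not depend on the choice of the invertible combination $F_\eta$ is well known [MMM].

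**The rank condition is neither necessary nor sufficient.** For $F=\frac16\sum_k(x^k)^3$ we have $P=0$ for every $p$, yet $e=(1,\dots,1)$ is an identity field. Another example is given in [AF, Remark 7.4].

In the other direction, take $N=2$ and $F=\frac16(x^1+x^2)^3$. Then

$$F_1=F_2=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad P=(1\ \ 1).$$

So (1) holds and $\operatorname{rank}P=N-1$, but no combination of $F_1,F_2$ equals $I$.

Theorems 7.2 and 7.3 of [AF], as worded in the arXiv text, assert the existence of $e$ under the rank condition alone. This example shows that they also need the hypothesis of [AF, Theorem 6.7] that some $F_\eta$ is invertible. With that hypothesis they follow from Theorem 1(c) and Theorem 2. Theorem 2 shows that it cannot be weakened.

## 4. The trigonometric identity fields

Theorem 8.5 of [AF] gives $e$ explicitly for the known trigonometric solutions of (1). For the proof, [AF] refers to [AAF] for $BC_N$ and to case-by-case calculations in [Al] for $F_4$ and $G_2$. Here one calculation covers all types, and the type enters only through a count of roots. We use the geometric-series expansion along root strings that is standard in Heckman–Opdam theory [HO].

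Let $R\subset\mathbb R^N$ be a root system of type $BC_N$ ($N\ge1$), $F_4$ or $G_2$. Normalise it so that the shortest roots, which we call *short*, have length $1$. Define two multiplicity functions:

- $c_\beta$ equals $r$ on short roots, $q$ on roots of squared length $2$ or $3$, and $s$ on the roots $\pm2\varepsilon_i$ of $BC_N$;
- $b_\beta$ equals $r$ on short roots and a constant $b'$ on all other roots.

With $f'''=\cot$, put

$$F=\sum_{\beta\in R_+}c_\beta f((\beta,x)),\qquad H=H_0+\sum_{\alpha\in R_+}b_\alpha\sin^2(\alpha,x).$$

**Theorem 3** ([AF, Theorem 8.5]). *In each of the following cases, with $\mu\neq0$, we have*

$$F_{\nabla H}=\mu H\,I.\tag{4}$$

*Thus $e=\nabla H/(\mu H)$ is the identity field wherever $H\ne0$.*

| $R$ | relation | $b'$ | $\mu$ | $H_0$ |
|---|---|---|---|---|
| $F_4$ | $r=-2q$ | $q$ | $-4q$ | $0$ |
| $F_4$ | $r=-4q$ | $0$ | $4q$ | $36q$ |
| $G_2$ | $r=-3q$ | $q$ | $-9q$ | $0$ |
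| $G_2$ | $r=-9q$ | $0$ | $9q$ | $27q$ |
| $BC_N$, $N\ge2$ | $r=-8s-2q(N-2)$ | $0$ | $-4q$ | $r(2s-q)/q$ |
| $BC_1$ | none | $0$ | $-2(r+8s)$ | $-r(r+4s)/(r+8s)$ |

*Identity (4) also holds for the projections of these systems to intersections of mirrors, and for the deformation $BC_n(q,r,s;\underline m)$, $n\ge2$. Both are recalled in Step 4.*

In the notation of [AF], $b=\bar c$ and $\mu=1/c_0$.

*Proof.* We compare the Fourier coefficients of the two sides of (4). The left side is

$$F_{\nabla H}=\sum_{\beta\in R_+}c_\beta\,(\beta,\nabla H)\cot(\beta,x)\,\beta\beta^{T}.$$

**Step 1: expansion.** Write $z^\alpha=\exp(2i(\alpha,x))$. Then

$$H=\text{const}-\tfrac14\sum_{\alpha\in R}b_\alpha z^\alpha,\qquad \cot(\beta,x)=i\,\frac{1+z^{-\beta}}{1-z^{-\beta}}.$$

Pair each root $\alpha$ with its reflection $\alpha-k\beta$, where $k=2(\alpha,\beta)/(\beta,\beta)$. Summing a geometric series gives

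$$(\beta,\nabla H)\cot(\beta,x)=\frac12\sum_{\alpha\in R:\,(\alpha,\beta)>0}b_\alpha(\alpha,\beta)\Big(z^\alpha+z^{\alpha-k\beta}+2\sum_{0<j<k}z^{\alpha-j\beta}\Big).$$

If $b_\alpha\ne0$, the inner sum is non-empty in only two situations. One is $\alpha=\beta$, which gives a constant term. The other is that $\alpha$ is long and $\beta$ is short in $F_4$ or $G_2$. As $\alpha$ and $j$ vary, $\alpha-j\beta$ then runs once through the short roots orthogonal to $\beta$ for $F_4$, and once through the short roots other than $\pm\beta$ for $G_2$. Therefore

$$F_{\nabla H}=\text{const}+\frac12\sum_{\gamma\in R}b_\gamma T_\gamma z^\gamma,\qquad T_\gamma=\sum_{\beta\in R:\,(\beta,\gamma)>0}c_\beta(\beta,\gamma)\,\beta\beta^T+b'D_\gamma .$$

Here $D_\gamma=0$, except in the following two cases, where we have used $c_\beta=r=b_\gamma$.

- For short $\gamma$ in $F_4$, $D_\gamma=2\sum\beta\beta^T$, summed over the three positive short roots orthogonal to $\gamma$.
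- For short $\gamma$ in $G_2$, $D_\gamma=3\sum\beta\beta^T$, summed over the two positive short roots other than $\pm\gamma$.

**Step 2: the non-constant terms.** We show that $T_\gamma=-\frac\mu2I$ whenever $b_\gamma\ne0$.

For such $\gamma$ and $N\ge2$, the roots orthogonal to $\gamma$ form an irreducible root system spanning $\gamma^\perp$, of type $BC_{N-1}$, $B_3$, $C_3$ or $A_1$. The matrix $T_\gamma$ commutes with their reflections. It therefore acts by a scalar on $\mathbb C\gamma$ and by a scalar on $\gamma^\perp$.

Taking traces, a term $\beta\beta^T$ contributes $t=(\beta,\gamma)^2/(\gamma,\gamma)$ to the first scalar and $((\beta,\beta)-t)/(N-1)$ to the second. In the next table, $n\times(a,d)$ stands for $n$ roots $\beta$ with $(\beta,\beta)=a$ and $(\beta,\gamma)=d$.

| $R$, $\gamma$ | roots with $(\beta,\gamma)>0$ | $T_\gamma$ on $\mathbb C\gamma$ | $T_\gamma$ on $\gamma^\perp$ |
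|---|---|---|---|
| $BC_N$, short | $1\times(1,1),\ 1\times(4,2),\ (2N-2)\times(2,1)$ | $r+8s+2q(N-1)$ | $2q$ |
| $F_4$, short | $1\times(1,1),\ 8\times(1,\frac12),\ 6\times(2,1)$ | $2r+6q$ | $r+2q+2b'$ |
| $F_4$, long | $1\times(2,2),\ 8\times(2,1),\ 6\times(1,1)$ | $3r+8q$ | $r+4q$ |
| $G_2$, short | $1\times(1,1),\ 2\times(1,\frac12),\ 2\times(3,\frac32)$ | $\frac14(5r+27q+6b')$ | $\frac14(3r+9q+18b')$ |
| $G_2$, long | $1\times(3,3),\ 2\times(3,\frac32),\ 2\times(1,\frac32)$ | $\frac14(9r+45q)$ | $\frac14(3r+27q)$ |

The long rows are needed only when $b'=q$, and the last column is absent for $BC_1$. In each case of the theorem, all the relevant entries equal $-\mu/2$. Hence $F_{\nabla H}-\mu HI$ is constant.

**Step 3: the constant term.** By Weyl invariance, $\sum_{\beta\in R_+}c_\beta\beta\beta^T=\kappa_cI$. Taking traces gives

$$\kappa_c=3r+6q\ \ (F_4),\qquad \kappa_c=\tfrac12(3r+9q)\ \ (G_2),\qquad \kappa_c=r+4s+2q(N-1)\ \ (BC_N).$$

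Define $\kappa_b$ in the same way. Let $x\to0$ along a generic line. Since $\nabla H=2\kappa_bx+O(|x|^3)$, we get $F_{\nabla H}\to2\kappa_b\kappa_cI$, while $H\to H_0$.

In the first and third cases of the theorem, $\kappa_c=0$. In the other four, $(\kappa_b,\kappa_c)$ equals, in order,

$$(-12q,\,-6q),\qquad(-\tfrac{27}2q,\,-9q),\qquad(r,\ 2q-4s),\qquad(r,\ r+4s).$$

In every case $2\kappa_b\kappa_c=\mu H_0$. This proves (4) for the root systems.

**Step 4: projections and the deformation.** This reduction follows [AF] and [AAF]. Let $U$ be an intersection of mirrors and $\pi$ the orthogonal projection onto $U$. The projected system consists of the non-zero vectors $\pi\beta$, $\beta\in R_+$. When vectors coincide up to sign, their multiplicities $c$, and likewise $b$, are added. The function $H$ of the projected system is thus $H|_U$.

For $x\in U$, the vector $\nabla H(x)$ is fixed by the reflections in the mirrors containing $U$. So it lies in $U$ and is the gradient of $H|_U$. For $u,v\in U$, identity (4) gives

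$$\sum_{\beta\in R_+}c_\beta(\beta,\nabla H)(\beta,u)(\beta,v)\cot(\beta,x)=\mu H\cdot(u,v).$$

The terms with $\pi\beta=0$ vanish identically. Drop them and let $x$ tend to a generic point of $U$. Each remaining $\beta$ can then be replaced by $\pi\beta$, which gives (4) for the projected system.

Finally, let $\underline m\in(\mathbb C^\times)^n$ and $N=\sum m_i$. Take the relation, $\mu$ and $H_0$ from the fifth case of the theorem. In the coordinates $y_i=m_i^{-1/2}x^i$, the system $BC_n(q,r,s;\underline m)$ has metric $\sum m_i\,dy_i^2$ and consists of the linear forms

$$y_i,\qquad 2y_i,\qquad y_i\pm y_j\quad(i<j).$$

Their multiplicities are $rm_i$, $\ sm_i+\frac12qm_i(m_i-1)$ and $qm_im_j$ respectively, and $H=H_0+r\sum m_i\sin^2y_i$. Identity (4) becomes

$$r\sum_k\sin(2y_k)\,\partial_{y_k}\partial_{y_i}\partial_{y_j}F=\mu H\,m_i\delta_{ij}.$$

For positive integers $m_i$, this system is the projection of $BC_N$ to the subspace where the coordinates are constant on blocks of sizes $m_1,\dots,m_n$. The identity therefore holds for these $\underline m$. After substituting $r=-8s-2q(N-2)$, both sides are polynomials in $\underline m$, so it holds for all $\underline m$. $\qquad\blacksquare$

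## References

[AF] M. Alkadhem, M. Feigin, *Commutativity equations and their trigonometric solutions*, arXiv:2210.03111 (2022). Statement numbers refer to the arXiv text.

[AAF] M. Alkadhem, G. Antoniou, M. Feigin, *Solutions of $BC_n$ type of WDVV equations*, arXiv:2002.02900 (2020).

[Al] M. Alkadhem, PhD thesis, University of Glasgow, 2022 (as cited in [AF]).

[BFKPS] A. Bedell, M. Feigin, L. Kaminski, A. Proserpio, I. A. B. Strachan, *Generalized Frobenius manifolds: symmetries and their classification in 2-dimensions*, arXiv:2611.13918 (2026).

[G] P. Garrett, *The small Wedderburn theorem*, lecture notes, University of Minnesota, 2024, Claim 0.2.

[HO] G. J. Heckman, E. M. Opdam, *Root systems and hypergeometric functions I*, Compositio Math. 64 (1987), 329–352.

[MMM] A. Marshakov, A. Mironov, A. Morozov, *More evidence for the WDVV equations in N=2 SUSY Yang–Mills theories*, arXiv:hep-th/9701123.
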